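# Positive L-space knots are positive braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an L-space knot with a positive diagram is the closure of a positive braid. Hence infinitely many hyperbolic L-space knots are not positive, which answers a question left open by Kegel, Manikandan, Mousseau and Silvero. We also prove two conjectures of Krishna and Morton for all positive L-space knots: the braid index and the bridge index agree, and both equal the third exponent of the Alexander polynomial.

## 1. Introduction

An *L-space knot* is a nontrivial knot in $S^3$ with a positive surgery to a Heegaard Floer L-space. A knot is *positive* if it has a diagram with only positive crossings, and *braid positive* if it is the closure of a positive braid.

### Previous results

Baker and Kegel [BK] showed that all 632 census L-space knots are braid positive, except for $o9\_30634$. Himeno [H1] found infinitely many hyperbolic L-space knots that are not braid positive. Both papers use Ito's HOMFLYPT criterion [It], which does not obstruct positivity.

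Kegel, Manikandan, Mousseau and Silvero [KMMS] obtained obstructions to positivity from Khovanov homology, but showed that $o9\_30634$ passes them. They left open whether a hyperbolic L-space knot can fail to be positive.

Cheng [Ch] has since computed the second Khovanov homology and the next-to-top knot Floer homology of fibered positive links. The latter group does not detect braid positivity among these links [CH].

Krishna and Morton [KM, §1] conjectured that the braid index $b(K)$ of an L-space knot equals its bridge index $\mathrm{br}(K)$. They also conjectured that $\Delta_K(t)=1-t+t^{b(K)}-\cdots$ for hyperbolic L-space knots. They proved both statements for closures of positive braids containing a full twist. Himeno [H2] proved $b=\mathrm{br}$ for such closures without the L-space hypothesis.

### New results

**Theorem 1.1.** *Let $K$ be a positive L-space knot. Every diagram with the fewest crossings among the positive diagrams of $K$ is a closed braid diagram on $S^2$. In particular, an L-space knot is positive if and only if it is braid positive.*

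Together with [BK, H1], this answers the question in [KMMS].

**Corollary 1.2.** *There are infinitely many hyperbolic L-space knots that are not positive. The knot $o9\_30634$ is one of them.*

**Theorem 1.3.** *Let $K$ be a positive L-space knot. Then $b(K)=\mathrm{br}(K)$, and*
$$\Delta_K(t)=1-t+t^{b(K)}+(\text{higher terms}).$$

This applies, for instance, to every $(1,1)$ L-space knot, since these are braid positive [Nie]. We do not settle the Krishna–Morton conjectures for non-positive L-space knots, nor the conjecture of [KMMS] on the Khovanov homology of all L-space knots.

### Method

We work near the top Maslov grading of knot Floer homology. Grading $0$ forces a positive diagram that is not a braid to contain two disjoint partial closures of braids (§5). Each of these either destabilizes or contains what we call a barrier (§4). Two disjoint barriers produce a class in $HFK^-$ of Maslov grading $-1$ (§3), which an L-space knot cannot have.

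Several ingredients have precedents. The filtration by an auxiliary axis comes from [BVV]. Checking a model link and then adding positive crossings follows [Ba, Pl]. Our walks are those of the random walk model of the Burau representation [LTW], and barriers are analogous to supersolutions for the parabolic braid flows of [GVV]. Combining the Burau matrix with torsion order is the strategy of [KM].

## 2. Conventions and facts about L-space knots

Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. Subscripts denote Maslov gradings, normalized as in [OSS1], so that the top grading for an unlink is $0$.

Let $K$ be an L-space knot. Then $\Delta_K=\sum_i(-1)^it^{a_i}$ with $0=a_0<a_1<\cdots$, and the knot complex is a staircase [OS2], [OSS2, §2]. Its generators $x_0,x_1,\dots$ have strictly decreasing Maslov gradings of alternating parity, starting at $0$. The differential computing $HFK^-$ sends $x_{2i+1}$ to a power of $U$ times $x_{2i}$. This gives the first two of the following facts.

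- **(L1)** $\dim\widehat{HFK}_0(K)=1$.
- **(L2)** $HFK^-_{-1}(K)=0$.
- **(L3)** $a_{i+1}-a_i\le \mathrm{br}(K)-1$ for all $i$ [JMZ, Corollary 1.9 and Lemma 5.1].

Links are oriented and lie in $S^2\times\mathbb R$. We call the $\mathbb R$-coordinate *altitude*. A diagram is a directed four-valent graph on $S^2$, and smoothing always means oriented smoothing.

Give each face an integer *level*, so that the face to the right of an edge is one level higher than the face to its left. A crossing has a *low* corner, to the left of both strands, and a *high* corner, to the right of both. Its other two corners have the intermediate level and are called *switch* corners.

In a braid, the positions $1,\dots,n$ are numbered from left to right. At $\sigma_j$, the strand going from position $j$ to position $j+1$ is the overstrand. In diagrams, the words *above, below, top* and *bottom* refer to positions and levels, not to altitude. *Turning a diagram over* preserves the link and positivity, and reverses levels.

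## 3. Two rings give a class of Maslov grading $-1$

Let $L$ be a link and $Q$ an oriented unknot in its complement.

A *positive move along $Q$* is the following change to $L$. Choose a disc bounded by $Q$ that $L$ meets transversally and only positively. Choose an arc in the disc joining two points of $L$ and missing the others. In a collar of the disc, insert a positive half twist along this arc.

We call $Q$ *standard* for $L$ if there are a component $R$ of $L$ and an oriented disc $\Sigma$ such that:

- $R\cup Q$ is the closed braid $\sigma_1^2$ in a thin solid torus around $\partial\Sigma$;
- $L\setminus R$ meets $\Sigma$ transversally and only positively.

A ball is *ringed* for a knot $K$ if it contains an unknot $Q$ such that $K$ is obtained by positive moves along $Q$ from a link for which $Q$ is standard. All discs and isotopies involved must lie in the ball. For example, a ball containing a positive trefoil summand is ringed.

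**Theorem 3.1.** *If a knot $K$ has two disjoint ringed balls, then $HFK^-_{-1}(K)\neq0$.*

### Grid complexes

We use the conventions of [OSS1]. Vertical segments run from $X$ to $O$ and pass over horizontal ones. A rectangle from $\mathbf x$ to $\mathbf y$ has points of $\mathbf x$ at its SW and NE corners.

Let $\mathbb G$ be a grid diagram of a link $\Lambda$, and let $L$ be a nonempty sublink. Let $C(\mathbb G,L)$ be freely generated by the grid states over the polynomial ring with one variable $V_O$ for each $O$-marking. Its differential counts empty rectangles containing no $X$-marking *of $L$*, weighted by the variables of the $O$-markings they contain. This complex is finite-dimensional in each Maslov grading.

Each component $Z$ of $\Lambda$ defines an Alexander function $A_Z$. It is a grading if $Z\subset L$ and a filtration otherwise. We use two standard facts.

- **(G1)** The graded, filtered quasi-isomorphism type of $C(\mathbb G,L)$ depends only on $(\Lambda,L)$ [MOST].
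- **(G2)** The homology of $C(\mathbb G,L)$ is $HFL^-(L)$, with the same Maslov grading. For $Z\subset L$, the Alexander grading of $Z$ on $HFL^-(L)$ is $A_Z-\frac12\mathrm{lk}(Z,\Lambda\setminus L)$. This is reduction to a sublink, in which the remaining $O$'s become free basepoints [MO]; compare [OS3].

Call a component $Z$ *clean* if it is drawn as a rectangle with $O$'s at its SW and NE corners and $X$'s at its other corners, and only $X$-markings lie inside it. For such $Z$ and a monomial $V^a$, put
$$\ell_Z(V^a\mathbf x)=\#\{\text{points of }\mathbf x\text{ inside }Z\}+(\text{degree of }V^a\text{ in the two variables of }Z).$$
Thus $\ell_Z\ge0$. The Alexander function is
$$A_Z(\mathbf x)=\mathcal J\big(\mathbf x-\tfrac12(\mathbb X+\mathbb O),\,\mathbb X_Z-\mathbb O_Z\big)-\tfrac12 .$$
Each point inside $Z$ pairs to $-1$ with $\mathbb X_Z-\mathbb O_Z$, and the four corners together pair to $-1$. Each $X$ inside $Z$ contributes $+1$ to the linking number. Hence
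$$A_Z=\tfrac12\mathrm{lk}(Z,\Lambda\setminus Z)-\ell_Z. \tag{1}$$
A rectangle, with its weight, increases $\ell_Z$ by the number of $X$-markings of $Z$ that it contains.

We will prescribe small square blocks of a grid diagram. This is always possible: draw the blocks very small and in general position, and convert the rest of a projection into a grid in the usual way.

### Proof of Theorem 3.1

Let $Q_1,Q_2$ be the unknots in the two balls. Each link $L$ in the sequence of moves leading to $K$ has a grid diagram $\mathbb G$ for $L\cup Q_1\cup Q_2$ in which both $Q_i$ are clean. Put $C=C(\mathbb G,L)$. Let $C^+$ be the subcomplex spanned by the elements with $\ell_{Q_1}+\ell_{Q_2}>0$. Consider the property
$$H_{-1}(C)\longrightarrow H_{-1}(C/C^+)\ \text{ is nonzero.} \tag{P}$$
By (1) and (G1), it does not depend on $\mathbb G$. By (G2), it suffices to prove (P) for $L=K$.

**Step 1: positive moves preserve (P).** Suppose the move is along $Q_1$. Choose $\mathbb G$ so that the $X$'s inside $Q_1$ lie on the SW–NE diagonal, with strands entering from the west and leaving to the south. We may assume that the move involves two neighboring strands. Their $X$'s occupy the cells SW and NE of a lattice point $p$ inside $Q_1$.

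Move these two markings to the cells NW and SE of $p$. This creates one crossing, of a southward strand over an eastward strand, which is positive. So the new grid $\mathbb G'$ represents the result $L'$ of the move. Put $C'=C(\mathbb G',L')$.

In $C$, the states containing $p$ span a subcomplex. In $C'$, the states not containing $p$ span a subcomplex. A rectangle with no corner at $p$ contains one of the two old markings if and only if it contains one of the two new markings. Therefore
$$\Phi(\mathbf x)=\begin{cases}\mathbf x&p\notin\mathbf x,\\0&p\in\mathbf x\end{cases}$$
defines a chain map $C\to C'$.

This map preserves the Maslov grading, which depends only on the $O$'s. Every state containing $p$ lies in $C^+$, so $\Phi$ induces an isomorphism $C/C^+\to C'/C'^+$. Thus (P) passes from $L$ to $L'$.

**Step 2: a summand for the initial link.** Now suppose that both $Q_i$ are standard, with corresponding components $R_i\subset L$. Represent each pair $R,Q$ by the following block, with cells labeled (column, row).

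- $R$ has $O$'s at $(0,1)$ and $(d+2,d+3)$, and $X$'s at $(0,d+3)$ and $(d+2,1)$.
- $Q$ has $O$'s at $(1,0)$ and $(d+3,d+2)$, and $X$'s at $(1,d+2)$ and $(d+3,0)$.
- The $d$ strands through $\Sigma$ have $X$'s at $(j,j)$ for $2\le j\le d+1$.

The two rectangles are clean, cross twice positively, and encircle the $d$ strands.

The differential of $C$ preserves $\ell_{R_1}$ and $\ell_{R_2}$. Let $C^0$ be the direct summand on which both vanish.

Consider the corresponding summand of $C(\mathbb G,R_1\cup R_2)$. By (1) and (G2), its homology is $HFL^-$ of the two-component unlink in Alexander grading $(0,0)$, namely $\mathbb F_0\oplus\mathbb F_{-1}$. Filtering this summand by the other components of $L$ gives $C^0$ as associated graded complex. Hence
$$H_{-1}(C^0)\ne0 .$$
To prove (P), it now suffices to show that $C^0\cap C^+$ is acyclic.

**Step 3: acyclicity.** Let $G$ be the associated graded complex of $C^0$, in which all $X$-markings are blocked. Fix one pair $R,Q$. It suffices to show that $H(G)$ is supported in $\ell_Q=0$.

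Let $X^*$ be the marking at $(1,d+2)$. Let $V$ and $V'$ be the variables of the $O$'s in its row and its column. These are the two variables of $Q$.

Let $c$ be the cell $(0,d+2)$. The cells immediately north and east of $c$ contain $X$'s. A rectangle containing $c$ and no $X$ therefore has its NE corner at the NE corner of $c$, which is inside $R$. So the differential of $G$ counts no rectangle containing $c$.

Let $h:G\to G$ count empty rectangles whose only $X$-marking is $X^*$. The identity $\partial h+h\partial=V+V'$ [OSS1, Lemma 4.6.9] is proved by pairing decompositions of the same domain. The unpaired domains are the row and the column through $X^*$, and only the row contains $c$. Write $h=h_1+h_0$, according to whether or not the rectangle contains $c$. Sorting domains by their multiplicity at $c$ gives
$$\partial h_1+h_1\partial=V,\qquad \partial h_0+h_0\partial=V'.$$

These homotopies commute with the variables. So $V$ acts as zero on $H(G)$, and $V'$ acts as zero on $H(G/V)$. The two long exact sequences give surjections
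$$H\big(G/(V,V')\big)_{\ell_Q=k+2}\twoheadrightarrow H(G/V)_{\ell_Q=k+1}\twoheadrightarrow H(G)_{\ell_Q=k}.$$
The lattice points inside $Q$ but outside $R$ lie on one horizontal and one vertical line. A state occupies at most two of them, so $\ell_Q\le2$ on $G/(V,V')$. Thus $H(G)_{\ell_Q=k}=0$ for $k\ge1$. ∎

## 4. Barriers

A *walk* in a positive diagram is a directed path that, at each crossing, either goes straight or passes from the overstrand to the understrand. In the second case it turns around the low corner. At $\sigma_j$, a walk in position $j+1$ must move to $j$, while a walk in position $j$ may stay or move to $j+1$. A *co-walk* is a path that becomes a walk when the diagram is turned over.

Let $\Delta\subset S^2$ be a disc with boundary transverse to the diagram. Orient $\partial\Delta$ with $\Delta$ on its right. Let $Q_\Delta$ be the lift of $\partial\Delta$ that passes under the strands entering $\Delta$ and over those leaving it. All its crossings are positive.

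**Lemma 4.1.** *Suppose that $\Delta$ contains no closed walk.*

1. *The tangle over $\Delta$ can be realized as a braid in $\Delta\times[-1,1]$, with altitude decreasing from $1$ to $-1$ along each strand.*
2. *Suppose that there is still no closed walk in $\Delta$ when passage from understrand to overstrand is allowed at a crossing $v\in\Delta$. Then the link is obtained from its smoothing at $v$ by a positive move along $Q_\Delta$.*

*Proof.* Give the midpoints of the edges in $\Delta$ altitudes $h\in(-1,1)$ that decrease along all walks. At a crossing, let the overstrand run from edge $a$ to edge $a'$, and the understrand from $b$ to $b'$. Then
$$h(a)>h(a'),\qquad h(b)>h(b'),\qquad h(a)>h(b').$$
So we can place the overcrossing point in the interval $(h(a'),h(a))$ and the undercrossing point at a smaller altitude in $(h(b'),h(b))$. Interpolating proves (1), with $Q_\Delta=\partial\Delta\times\{0\}$.

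In (2), we can also arrange $h(b)>h(a')$ at $v$. Then the two intervals overlap. So the link and its smoothing are the positive and oriented resolutions of a singular braid with one double point. They differ by a positive half twist next to a horizontal disc. ∎

In a closed positive braid diagram, a *barrier* is a closed walk that winds once around the axis. The *disc of the barrier* is the closed disc above it. *Co-barriers* and their discs are defined by turning over.

The rule for walks at $\sigma_j$ shows that the pointwise minimum of finitely many walks is a walk. In particular, the minimum of two barriers is a barrier, and so is the lower envelope of any closed walk.

**Proposition 4.2.** *Suppose that near a disc $\Delta$, a diagram of $K$ coincides with a closed positive braid diagram near the disc of a barrier or co-barrier. Then the ball over a small neighborhood of $\Delta$ is ringed.*

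*Proof.* We may assume that $\Delta$ is the disc of a barrier $\omega$. After shrinking $\Delta$, we may assume that it contains no other barrier.

Choose a point $x$ on an edge where $\omega$ attains its highest position. Let $\Delta'$ be a thin neighborhood of $\Delta$, with its boundary pushed inward across $\omega$ near $x$, so that $x\notin\Delta'$. Put $Q=Q_{\Delta'}$. There is no closed walk in $\Delta'$, since its lower envelope would be a barrier in $\Delta$ missing $x$.

We now simplify the diagram by isotopies and inverses of positive moves along $Q$.

Suppose first that $x$ is not in the top position. Then the top Seifert circle lies in $\Delta'$. It has at least one crossing, since otherwise it would be a closed walk. If it has exactly one, remove it by a Reidemeister I move.

Otherwise, give the edges in $\Delta'$ distinct altitudes decreasing along walks. Some edge $b$ of the top circle is followed on that circle by an edge $a'$ of smaller altitude. At the crossing between them, $b$ is the incoming understrand and $a'$ is the outgoing overstrand. Lemma 4.1(2) therefore lets us smooth this crossing.

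Both operations keep $\omega$ as a barrier and create no closed walk in $\Delta'$. Repeating them, we reach the case where $x$ is in the top position.

Now the part of the diagram in $\Delta'$ misses the radial line through $x$. It therefore contains no directed cycle at all. By Lemma 4.1(2), we may smooth every crossing in $\Delta'$ except those at which $\omega$ goes straight.

This turns $\omega$ into a component $R$. It runs parallel to $Q$, apart from two positive crossings near $x$. Every other strand enters over both $R$ and $Q$, has no crossing inside, and leaves under both. So $Q$ is standard. ∎

Theorem 3.1 and (L2) now give the following.

**Corollary 4.3.** *A diagram of an L-space knot cannot contain two disjoint discs as in Proposition 4.2.*

A *cap* is a disc in which the diagram is a positive braid on $n\ge2$ strands with its last strand closed up, or becomes one after turning over. The next lemma shows that a cap either simplifies or contains a barrier.

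**Lemma 4.4.** *Every positive braid $w\in B_n^+$ has one of the following properties.*

1. *$w=uv$ or $w=u\sigma_{n-1}v$, with $u,v\in B_{n-1}^+$.*
2. *Some positive word for $w$ has a walk that starts and ends in position $n$.*

*Proof.* Write $w=uw_0v$ with $u,v\in B_{n-1}^+$ and with $w_0$ positive and as short as possible. Then no positive word for $w_0$ begins or ends with a letter $\sigma_i$ with $i\le n-2$. Assume $w_0\ne1,\sigma_{n-1}$.

Write $w_0=w_1\sigma_j\sigma_{j+1}\cdots\sigma_{n-1}$, with $w_1$ a positive word and $j$ minimal. The word $w_1$ is nonempty, since otherwise its absence would force $j=n-1$. Let $\sigma_i$ be its last letter. Minimality excludes $i=j-1$. If $i<j-1$, the letter commutes to the end of the word. If $i>j$, it moves to the end as $\sigma_{i-1}$. Both are impossible, so $i=j$.

We claim that every crossing of this word for $w_0$ is reached by a walk starting in position $n$. Suppose not, and let $z$ be the first crossing that is not reached. Let $a$ be its overstrand and $c$ its understrand.

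Neither strand has an undercrossing before $z$. Indeed, a walk reaching that earlier crossing could leave along its understrand and continue to $z$. In particular, $a$ and $c$ do not cross before $z$. Also, $c$ does not start in position $n$. So $a$ starts in a position $i\le n-2$.

Up to and including $z$, the strand $a$ is an overpass, so we may reroute it. Let it first move to the right until it has crossed $c$, and then run parallel to $c$. The result is again a positive word, because $c$ only moves to the right before $z$. This word begins with $\sigma_i$, a contradiction.

So a walk reaches the last letter $\sigma_j$ of $w_1$. It can leave in position $j$ and follow the overstrand of $\sigma_j\cdots\sigma_{n-1}$ to position $n$. It extends trivially through $u$ and $v$. ∎

## 5. Maslov grading zero and the existence of caps

### A monotonicity property

Write $H(L)=\widehat{HFL}(L)$, with the Alexander gradings summed, and put $W=\mathbb F_0\oplus\mathbb F_{-1}$. We use the following facts.

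**(H1)** For an oriented skein triple there is an exact sequence, preserving the Alexander grading,
$$H_{m+1}(L_-)\to H'_m(L_0)\to H_m(L_+)\to H_m(L_-)\to H'_{m-1}(L_0).$$
Here $H'=H$ if $L_0$ has more components than $L_+$. Otherwise $H'=H\otimes T$, where $T$ has a basis in (Maslov, Alexander) gradings $(0,1),(-1,0),(-1,0),(-2,-1)$ [OSS1, Chapter 9].

**(H2)** If $L'$ is obtained from $L$ by deleting a component, there is a spectral sequence from $H(L)$ to $H(L')\otimes W$ respecting Maslov gradings. Also $H(L_1\sqcup L_2)=H(L_1)\otimes H(L_2)\otimes W$ [OS3].

**(H3)** For a knot diagram with a marked edge, $H$ is the homology of a complex generated by Kauffman states. A state chooses one corner at each crossing and avoids the two faces next to the marked edge. One specified corner of each crossing contributes to the Maslov grading: $-1$ at a positive crossing and $+1$ at a negative one. The other corners contribute $0$ [OS1].

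**Lemma 5.1.** *If $L$ has a diagram with at most one negative crossing, then $H_m(L)=0$ for $m>0$.*

*Proof.* For a knot, apply (H3). If there is a negative crossing, mark an edge of the face containing its contributing corner.

For links, induct on the number of components. Suppose a positive crossing joins different components. Then $L=L_0$ in a skein triple in which $L_+$ has this crossing doubled and $L_-$ has it smoothed. Both have fewer components and at most one negative crossing, so (H1) applies.

Otherwise no crossing joins different components, since two components cross an even number of times. Then $L$ is a split union of knots, and (H2) applies. ∎

A *minor* of a positive diagram is obtained by smoothing crossings and deleting components. Every nonempty subgraph with equal in-degree and out-degree at each vertex is a minor.

**Proposition 5.2.** *If $D'$ is a minor of a positive diagram $D$, then $\dim H_0(D')\le\dim H_0(D)$. If $\dim H_0(D)=1$, then the Seifert graph of $D'$ has no embedded cycle of length at least four.*

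*Proof.* For a smoothing, Lemma 5.1 gives $H_1(L_-)=0$. So $H_0(L_0)$ injects into $H_0(L_+)$ by (H1). For a deletion, use (H2).

An embedded cycle of length $2m$ gives, as a further minor, the positive link $A_m$ bounding an unknotted annulus with $m$ full twists. Apply (H1) to the triple $(A_m,A_{m-1},\text{unknot})$ in Alexander grading $1$. It gives
$$0\to\mathbb F\to H_0(A_m,1)\to H_0(A_{m-1},1)\to0.$$
So $\dim H_0(A_m)\ge m$, which excludes $m\ge2$. ∎

### Saddles

The faces of a connected diagram are open discs, and each has an even number $2m$ of switch corners. A face is *extremal* if $m=0$ and is a *saddle* if $m\ge2$. The switch corners cut the boundary of a saddle into directed paths, called its *sides*. These are alternately *lower* and *upper*, according to the level of the faces across them.

**Lemma 5.3.** *A connected diagram without saddles is a closed braid diagram.*

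*Proof.* This is Vogel's well-known criterion. With $c$ crossings there are $c+2$ faces and $2c$ switch corners, so exactly two faces are extremal. Every disc bounded by a Seifert circle contains an extremal face, bounded by an innermost circle. Hence the Seifert circles are concentric. Consecutive circles share a crossing, so they are coherently oriented. ∎

For the rest of this section, $D$ is a positive knot diagram with $\dim H_0(D)=1$.

A *ray* is an arc that avoids the crossings, is transverse to $D$, and along which the level is monotone. Write $F>F'$ if $F\ne F'$ and a descending ray leads from the face $F$ to the face $F'$.

For a side $s$ of a saddle $F$, let $I_s$ be the set of faces reached by rays that start in $F$ and leave through $s$. Call $s$ *free* if $I_s$ is disjoint from $I_{s'}$ for every other side $s'$ of $F$.

**Lemma 5.4.** *No two consecutive sides of a saddle are both free.*

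*Proof.* Let $I$ be a downward closed set of faces. Let $\partial I$ consist of the edges with exactly one adjacent face in $I$. At a crossing, the corners in $I$ form a downward closed subset of the four corners. So $\partial I$ has either no edge there, or one incoming and one outgoing edge. Thus $\partial I$ is a disjoint union of simple directed cycles. The same holds for upward closed sets.

Let $F$ be a saddle, and take $I=\{G:G<F\}$ and $I'=\{G:G>F\}$. Levels in $I$ and $I'$ differ by at least two. So $\partial I$ and $\partial I'$ share no edge, and at a common vertex they turn around the low and high corners respectively. Hence $\partial I\cup\partial I'$ is a minor whose Seifert circles are the cycles of $\partial I$ and $\partial I'$.

The consecutive sides $s_1,\dots,s_{2m}$ of $F$ lie on such circles $C_1,\dots,C_{2m}$. These form a closed edge-path in the Seifert graph of the minor.

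If a lower side $s$ is free, then $I_s$ and $I\setminus I_s$ are both downward closed. They cannot both have a corner at the same crossing, since both would contain the low corner. So the circle through $s$ contains no other side of $F$. The same holds for a free upper side.

If $s_1$ and $s_2$ were both free, then $C_1$ and $C_2$ would each occur once in the edge-path. Since $C_3\ne C_{2m}$, the path would contain an embedded cycle of length at least four. This contradicts Proposition 5.2. ∎

### Boxes

A *neck* is a simple closed curve formed by two rays $r_1,r_2$ with common endpoints, such that no intermediate face of $r_1$ is equal or comparable to an intermediate face of $r_2$. A *box* is a disc bounded by a neck that contains an extremal face in its interior.

**A side that is not free gives two boxes.** Say that it is a lower side of $F$. Take two descending rays from $F$ that end at the same point, one leaving through this side and one through another side.

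If an intermediate face of one ray is equal to or above an intermediate face of the other, we can shorten the pair without changing its first edges. So we may assume that the pair forms a neck.

Each of the two discs bounded by the neck contains an upper side of $F$. Ascend through that side for as long as possible. This never meets the neck, and it ends in an extremal face. Thus both discs are boxes.

**Proposition 5.5.** *Every box contains a cap in its interior.*

*Proof.* We induct on the number of crossings in the box $B$. The neck $\partial B$ meets each face in at most one arc. So a face meeting $B$ does so in a single disc, which we call a *piece*.

Observe that a ray with both ends in $B$ can be rerouted inside $B$. Indeed, an excursion outside $B$ joins equal or comparable faces of the neck. These lie on the same $r_i$, so the excursion can be replaced by an arc along $\partial B$.

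*Case 1: some piece has at least three switch corners.* This piece belongs to a saddle $F$ with two consecutive sides in the interior of $B$. By Lemma 5.4, one of them, $s$, is not free. By symmetry, assume that $s$ is a lower side.

Take two descending rays from a point of $F\cap B$ to a common face, the first leaving through $s$ and the second through another side. If the common face meets $B$, end both rays in its piece and reroute them inside $B$. Otherwise both rays hit $\partial B$. In that case, continue each from its first hit along $\partial B$ to the lowest face of the neck.

Either way we obtain two rays in $B$ with a common end. The first still leaves through $s$. The second leaves through its original side or through a side crossed by $\partial B$, so it does not leave through $s$.

By the observation, we can shorten this pair to a neck while staying in $B$. The new neck bounds a box $B'\subset B$. It crosses $s$ exactly once, so one endpoint of $s$ lies in $B\setminus B'$. Thus $B'$ has fewer crossings, and induction applies.

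*Case 2: every piece has at most two switch corners.* Glue $r_1$ to $r_2$, matching levels. This turns $B$ into a sphere carrying a positive diagram $\widehat D$. Its faces are discs, so it is connected.

A piece in an intermediate face of $r_i$ has an odd number of switch corners, hence exactly one. These pieces are glued in pairs, and no other pieces are merged. So $\widehat D$ has no saddles. By Lemma 5.3, it is a closed braid diagram.

The seam is a ray in $\widehat D$, and it misses an extremal face. After turning over, assume that this is the top face. Extend the seam to a ray that starts in the bottom face and crosses every Seifert circle except the top one. The complement of a thin neighborhood of this ray is a cap in $B$. ∎

## 6. Proof of Theorem 1.1

Let $D$ be a positive diagram of $K$ with the fewest crossings, and suppose that it is not a closed braid diagram. By (L1), the results of §5 apply.

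By Lemmas 5.3 and 5.4, $D$ has a saddle with a side that is not free. So a neck divides $S^2$ into two boxes. By Proposition 5.5, $D$ contains two disjoint caps.

Apply Lemma 4.4 to the braid $w$ of each cap. If $w=uv$, the closed strand is a split component, which is impossible. If $w=u\sigma_{n-1}v$, a Reidemeister I move gives a positive diagram of $K$ with fewer crossings, which is also impossible.

So, after rewriting the two words, each has a walk from position $n$ to position $n$. Together with the closing arc, this walk is a barrier in the closure of $w$, and its disc lies in the cap. The two discs are disjoint, contradicting Corollary 4.3. ∎

## 7. Proof of Theorem 1.3

By Theorem 1.1, $K$ has a diagram $D$ that is the closure of a positive word $w\in B_n^+$. Put $b=b(K)$, so $2\le b\le n$. We will prove
$$\Delta_K(t)\equiv1-t\pmod{t^b}. \tag{2}$$
This gives $a_1=1$ and $a_2\ge b$. Then (L3) gives $b\le a_2\le\mathrm{br}(K)\le b$, which proves the theorem.

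For a curve $c$ transverse to $D$, let $|c|$ be the number of its intersections with $D$. A *circle* is a simple closed curve, transverse to $D$, that separates the two points where the braid axis meets $S^2$.

A curve has *type I* if it lies strictly below some barrier. It has *type II* if it lies strictly above some co-barrier. By Corollary 4.3, no closed curve winding around the axis has both types.

**Step 1: every circle with $|c|<2b$ has a type.** Suppose that $c$ has neither type. Taking envelopes shows that there is no closed walk above $c$ and no closed co-walk below $c$.

Apply Lemma 4.1(1) to the upper disc, and its turned-over version to the lower disc. Altitude then decreases along $K$ over one disc and increases over the other. So $K$ is a closed braid about $c\times\{0\}$ with $|c|/2<b$ strands, a contradiction.

**Step 2: the type is constant in a generic isotopy of circles with $|c|<2b$.** Such an isotopy consists of creating or removing a bigon with an edge, and of passing across a crossing.

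Let $\omega$ be a barrier above $c$. Removing a bigon keeps $c$ disjoint from $\omega$, because the edge involved meets $c$ and so is not on $\omega$.

Suppose that $c$ is about to pass across a crossing $v$. It meets two adjacent half-edges at $v$. If $\omega$ contained $v$, it would turn there along the other two half-edges. A walk turns only around the low corner, so the unused half-edges would be above $\omega$. This is impossible, because they meet $c$.

Thus both moves preserve type I, and by symmetry type II. Each of our circles has exactly one type, so creating a bigon preserves the type too.

**Step 3: closed curves winding several times.** Let $\gamma$ be a connected closed curve in general position along which the braid angle $\theta$ increases. We show that $\gamma$ has a type if $|\gamma|<2b$.

Sort its sheets into circles $c_1\le\dots\le c_m$. Then $\sum|c_i|=|\gamma|$. Consecutive circles touch, since $\gamma$ is connected.

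Fix $i$, and measure $\theta\in[0,2\pi]$ from a point where $c_i$ and $c_{i+1}$ touch. Consider the circle that follows $c_i$ up to the angle $\theta$, moves radially to $c_{i+1}$, and then follows $c_{i+1}$.

The number of edges crossed by the radial segment is the difference in level between its ends. Its ends are also joined by the unused parts of $c_i$ and $c_{i+1}$, which must cross at least as many edges. So this circle meets $D$ at most $|c_i|+|c_{i+1}|<2b$ times.

Varying $\theta$ and applying Step 2 shows that $c_i$ and $c_{i+1}$ have the same type. If all the circles have type I, a barrier above $c_m$ is above $\gamma$. The case of type II is symmetric.

**Step 4: the Burau matrix.** Let $M$ be the reduced Burau matrix of $w$. It acts on vectors $(f_1,\dots,f_{n-1})$. With $f_0=f_n=0$, the letter $\sigma_j$ changes only the $j$-th coordinate, by
$$f_j'=f_{j-1}-tf_j+tf_{j+1}. \tag{3}$$

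Regard the index $j$ as the gap between positions $j$ and $j+1$. Then $\operatorname{tr}M^m$ is a weighted sum over closed paths of indices that wind $m$ times. Draw each such path as a curve $\gamma$. The terms $f_{j-1}$ and $tf_{j+1}$ correspond to crossing one edge just after the letter. The term $-tf_j$ corresponds to passing through the crossing, which after perturbation crosses two edges.

A closed path makes as many steps up as down. So its weight is
$$(-1)^{\#\{\text{crossings passed through}\}}\;t^{|\gamma|/2}.$$
This expression is unchanged by turning the diagram over.

*Claim. For any barrier $\omega$, the weights of the paths below $\omega$ sum to zero.*

When $\omega$ is in position $k+1$, the permitted indices are $1,\dots,k$. Let $M_\omega$ be the product of the maps (3), with all other coordinates set to zero at each stage. The sum in question is $\operatorname{tr}M_\omega^m$.

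Use the coordinates $g_j=f_j-f_{j-1}$ for $1\le j\le k$. They correspond to the strands strictly below $\omega$. The letters act as follows.

- For $j<k$, the letter $\sigma_j$ gives $g_j'=tg_{j+1}$ and $g_{j+1}'=g_j+(1-t)g_{j+1}$.
- At $\sigma_k$, the barrier moves down and $g_k$ is discarded.
- If the barrier moves up at $\sigma_{k+1}$, a new coordinate $g'_{k+1}=0$ is added.
- In all other cases nothing changes.

Every nonzero matrix entry is thus a step of a co-walk below $\omega$.

There is no closed co-walk on these strands. If there were, its upper envelope would be a co-barrier whose position is always less than that of $\omega$. The two could not share a crossing, since there the barrier would have to move down and the co-barrier up. Their discs would then be disjoint, contradicting Corollary 4.3. So $\operatorname{tr}M_\omega^m=0$, which proves the claim.

**Step 5: conclusion.** A path lies below two barriers exactly when it lies below their minimum, which is again a barrier. By the claim and inclusion–exclusion, the weights of all paths of type I sum to zero. By symmetry, so do the weights of all paths of type II.

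No path has both types. By Step 3, every remaining path has weight divisible by $t^b$. Hence
$$\operatorname{tr}M^m\equiv0\pmod{t^b}\qquad\text{for all }m\ge1 .$$
Newton's identities give $\det(I-M)\equiv1\pmod{t^b}$. Burau's formula
$$\frac{\Delta_K(t)}{1-t}=\frac{\det(I-M)}{1-t^n},$$
together with $n\ge b$, now gives (2). ∎
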